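\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A two-point proof of regularity for the $\sigma_k$ equation]{A two-point proof of regularity for convex viscosity solutions of the $\sigma_k$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Liu and Zhou showed that a strictly $3$-convex, convex viscosity solution of $\sigma_3(D^2u)=f$ is $C^2$ when $f$ is positive and Lipschitz. We give a short proof, valid for every $\sigma_k$, in which the Hessian bound comes from one application of the maximum principle to a function of two points.
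\end{abstract}

\maketitle

\section{Introduction}

This note concerns convex viscosity solutions of
\begin{equation}\label{eq:main}
        \sigma_k(D^2u)=f(x)>0,\qquad 2\le k\le n,
\end{equation}
when $f$ is only Lipschitz. For $k\ge3$ such solutions can be singular. The examples of Pogorelov \cite{Pogorelov} and Urbas \cite{Urbas} have smooth $f$, are not $C^2$, and touch a supporting plane along a set of dimension $n-k+1$. They are excluded by the strict $k$-convexity condition of \cite{Mooney,CLZ}:
\begin{equation}\label{eq:C}
        \dim\{u=L\}\le n-k\quad\text{for each supporting affine function $L$ of $u$.}
        \tag{C}
\end{equation}

We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $2\le k\le n$, and let $f\in C^{0,1}(B_2)$ satisfy $f\ge f_0>0$. If $u\in C(B_2)$ is a convex viscosity solution of \eqref{eq:main} in $B_2$ and satisfies \eqref{eq:C}, then $u\in C^2(B_2)$.
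\end{theorem}

\begin{remark}
The case $k=3$ is the main theorem of Chen, Liu and Zhou \cite{CLZ}. Their proof combines a Jacobi inequality for $\Delta u$, which rests on a long algebraic analysis special to $\sigma_3$, with a $W^{2,p}$ recursion and a Moser iteration. The proof below needs none of these. It has no integral estimates, and it differentiates the equation only once.
\end{remark}

Caffarelli, Nirenberg and Spruck \cite{CNS} solved the Dirichlet problem for \eqref{eq:main} with smooth data. For $f\in C^{1,1}$, Chou and Wang \cite{CW} proved the Pogorelov-type estimate $(w-u)^4|D^2u|\le C$, where $w$ is an admissible barrier. For H\"older $f$, Lyu \cite{Lyu} recently obtained $C^{2,\alpha}$ regularity under sharp Sobolev or H\"older assumptions on $u$, and Jin, Liu and Zhang \cite{JLZ} obtained it under a smallness condition on radial averages of $u$. Lyu uses his assumptions to produce a barrier and then develops a $W^{2,p}$ theory, so his method can be expected to cover Theorem \ref{thm:main} as well. Our contribution is the short proof, not the range of $k$.

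For $k=2$, Mooney \cite{Mooney} showed that \eqref{eq:C} always holds and used it to construct a barrier. Regularity of convex solutions was then proved for Lipschitz $f$ by Chen, Jian, Tu and Zhou \cite{CJTZ}, and for H\"older $f$ by Zhou and Zhu \cite{ZZ}. Closest in method to this note is the work of Hung, Liu and Trudinger \cite{HLT} on the cases $k=2$ and $k=n$. They treat Dini continuous $f$ by a three-point maximum principle, and they describe an earlier two-point argument of theirs for $f\in C^1$. See also \cite{QY,Quot} for multi-point arguments for the scalar curvature and Hessian quotient equations.

Our main step is the Chou--Wang estimate with a constant that involves only first derivatives of $f$. In place of $D^2u$ we estimate the Taylor remainder
\[
        Z(x,y)=u(y)-u(x)-Du(x)\cdot(y-x),
\]
by comparing it with
\[
        \frac{Nr^2}{2(1+\eps Nr)}=\frac12Nr^2-\frac\eps2N^2r^3+\cdots,
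        \qquad r=|y-x|,
\]
where $N=N(x)$ is a multiple of the reciprocal of the Pogorelov weight. The cubic term forces the first contact to occur at two distinct points. Moving these points as mirror images of each other then produces a good term of size $Nr$, while a Lipschitz right-hand side costs only $O(r)$.

Several ingredients are borrowed. The ratio $2Z/r^2$ is the analogue for graphs of the touching-ball curvature in the noncollapsing arguments of Andrews \cite{Andrews} and Andrews, Langford and McCoy \cite{ALM}. Lemma \ref{lem:jacobi} is modeled on Brendle's inequality for that curvature \cite{Brendle}; see also \cite{BH}. Gaining a good term from the concavity of a modulus goes back to Ishii and Lions \cite{IL}. The weight, and the splitting of the eigenvalues by size, follow \cite{CW,SUW}. The barrier is Mooney's, and the approximation scheme is the one used in \cite{CLZ}. What we add is the comparison function above, which makes these ideas work together for every $k$.

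Section \ref{sec:jacobi} contains the two-point inequality, and Section \ref{sec:pogorelov} derives the Pogorelov-type estimate from it. Theorem \ref{thm:main} is proved in Section \ref{sec:regularity}, where we also state the three classical PDE theorems that we quote.

We write $\Gamma_k$ for the set of symmetric matrices $A$ with $\sigma_1(A),\dots,\sigma_k(A)>0$, and call a $C^2$ function \emph{admissible} if its Hessian lies in $\Gamma_k$ at every point. The only property of a viscosity solution $u$ that we use is this: if an admissible function $\phi$ touches $u$ from above (below) at an interior point, then $\sigma_k(D^2\phi)\ge f$ (respectively $\le f$) at that point. Constants $C$ may vary between occurrences.

\section{Two-point Jacobi inequality}\label{sec:jacobi}

Put $F=\sigma_k^{1/k}$ and $F_{ij}=\partial F/\partial A_{ij}$. We recall from \cite{CNS} that $\Gamma_k$ is an open convex cone and that $\sigma_k=0$ on $\partial\Gamma_k$. On $\Gamma_k$ the function $F$ is concave, homogeneous of degree one and invariant under orthogonal conjugation, and $(F_{ij})$ is positive definite. Concavity and homogeneity give
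\begin{equation}\label{eq:concave}
        \sum_{i,j}F_{ij}(A)X_{ij}\ge F(X)\quad\text{for }A,X\in\Gamma_k,
        \text{ with equality if }X=A.
\end{equation}
If $A=\diag(\lambda_1,\dots,\lambda_n)\in\Gamma_k$, then $(F_{ij}(A))$ is diagonal and
\begin{equation}\label{eq:lower}
        F_{ii}(A)\ge\frac{F(A)}{k\tr A}.
\end{equation}
This standard bound can be seen as in \cite[Section 2.1]{JLZ}. Lowering $\lambda_i$ by $t$ lowers $\sigma_k$ by $t\,\partial\sigma_k/\partial\lambda_i$, and the matrix reaches $\partial\Gamma_k$ for some $t\le\tr A$. Hence $\partial\sigma_k/\partial\lambda_i\ge\sigma_k/\tr A$, which is \eqref{eq:lower}.

In this section and the next, $B$ is an open ball and $u\in C^\infty(\ol B)$ is an admissible solution of
\begin{equation}\label{eq:smooth}
        F(D^2u)=g(x).
\end{equation}
With $\Delta_Fv:=\sum_{i,j}F_{ij}(D^2u)v_{ij}$, we have
\begin{equation}\label{eq:linearized}
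        \Delta_Fu=g,\qquad \Delta_Fu_m=g_m\quad(1\le m\le n).
\end{equation}

Let $Z(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)$. Fix $\eps=1/400$, and for $N,r>0$ define
\[
        \theta:=\frac1{1+\eps Nr},\qquad
        \Psi(N,r):=\frac12\theta Nr^2,\qquad
        \mu:=\frac12\theta(1+\theta)N.
\]
Using $1-\theta=\eps\theta Nr$, one computes
\begin{equation}\label{eq:Psi}
        \Psi_N=\tfrac12\theta^2r^2,\quad
        \Psi_r=\mu r,\quad
        \Psi_{NN}=-\eps\theta^3r^3,\quad
        \Psi_{Nr}=\theta^3r,\quad
        \Psi_{rr}=\theta^3N.
\end{equation}

\begin{lemma}[Two-point Jacobi inequality]\label{lem:jacobi}
Let $N$ be a positive $C^2$ function on an open subset of $B$. Suppose that
\[
        Z(x,y)-\Psi\bigl(N(x),|y-x|\bigr)
\]
has a local maximum at a pair of distinct points $x,y\in B$. Choose coordinates in which $D^2u(x)=\diag(\lambda_1,\dots,\lambda_n)$, and write $y-x=r\nu$ with $r>0$ and $|\nu|=1$. Then, at $x$,
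\begin{align}
        \tfrac12\theta^2rN_i&=(\mu-\lambda_i)\nu_i\qquad(1\le i\le n),\label{eq:first}\\
        \tfrac12\theta^2r^2\Delta_FN&\ge4(2\theta-1)\sum_iF_{ii}(N-\lambda_i)\nu_i^2-2r\|Dg\|_{L^\infty(B)}.\label{eq:jacobi}
\end{align}
\end{lemma}

\begin{proof}
The derivative in $x_i$ vanishes at the maximum, so $-r\lambda_i\nu_i=\Psi_NN_i-\Psi_r\nu_i$. By \eqref{eq:Psi}, this is \eqref{eq:first}.

Let $S=I-2\nu\otimes\nu$ be the reflection in $\nu^\perp$, and let $e_i$ be the $i$th coordinate vector. Move the two points by
\[
        x_t=x+te_i,\qquad y_t=y+tSe_i,
        \qquad\text{so that}\quad y_t-x_t=(r-2t\nu_i)\nu .
\]
Then $Z(x_t,y_t)=u(y_t)-u(x_t)-(r-2t\nu_i)u_\nu(x_t)$. Since $u_{\nu i}(x)=\lambda_i\nu_i$, its second derivative at $t=0$ is $E_i+4\lambda_i\nu_i^2$, where
\[
        E_i:=\bigl(SD^2u(y)S\bigr)_{ii}-u_{ii}(x)-Du_{ii}(x)\cdot(y-x).
\]
This is at most the second derivative of $\Psi(N(x_t),r-2t\nu_i)$ at $t=0$. Using \eqref{eq:Psi} and dropping the term $\Psi_{NN}N_i^2\le0$, we get
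\[
        E_i+4\lambda_i\nu_i^2\le\tfrac12\theta^2r^2N_{ii}-4\theta^3rN_i\nu_i+4\theta^3N\nu_i^2 .
\]
Eliminate $N_i$ by \eqref{eq:first}. As $2\theta\mu=(\theta^2+\theta^3)N$ and $\theta^2\ge2\theta-1$,
\begin{equation}\label{eq:each}
\begin{aligned}
        \tfrac12\theta^2r^2N_{ii}
        &\ge E_i+4\bigl[\theta^2N-(2\theta-1)\lambda_i\bigr]\nu_i^2\\
        &\ge E_i+4(2\theta-1)(N-\lambda_i)\nu_i^2 .
\end{aligned}
\end{equation}
The matrix $SD^2u(y)S$ lies in $\Gamma_k$, and $F(SD^2u(y)S)=g(y)$. So \eqref{eq:concave} and \eqref{eq:linearized} give
\[
        \sum_iF_{ii}E_i\ge g(y)-g(x)-Dg(x)\cdot(y-x)\ge-2r\|Dg\|_{L^\infty(B)}.
\]
Multiplying \eqref{eq:each} by $F_{ii}$ and summing over $i$ proves \eqref{eq:jacobi}.
\end{proof}

\section{Pogorelov-type estimate with Lipschitz right-hand side}\label{sec:pogorelov}

\begin{proposition}[Pogorelov-type $C^{1,1}$ estimate]\label{prop:pogorelov}
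Let $u\in C^\infty(\ol B)$ be an admissible solution of \eqref{eq:smooth} with $g\ge g_0>0$. Let $w\in C^2(\ol B)$ be admissible, with $w\le u$ on $\partial B$. Then
\[
        (w-u)^4|D^2u|\le C\qquad\text{in }\Omega:=\{w>u\},
\]
where $C$ depends only on $n$, $k$, $g_0$ and upper bounds for $\diam B$, $\|g\|_{C^{0,1}(B)}$, $\|Du\|_{L^\infty(B)}$ and $\|Dw\|_{L^\infty(B)}$.
\end{proposition}

\begin{proof}
Assume that $\Omega\ne\emptyset$. After dividing $u$, $w$ and $g$ by the same constant, we may suppose that $|Du|,|Dw|\le1$. Put $\rho=w-u$ and $r=|y-x|$. Then
\[
        |Z(x,y)|\le2r,\qquad |D\rho|\le2,\qquad \rho\le2\dist(\cdot,\partial B).
\]

\textbf{Step 1: The contact pair.}
Let $\gamma=\eps/n$ and define, for $x\in\Omega$ and $y\in\ol B\setminus\{x\}$,
\[
        \varphi(x):=4\log\rho+\frac\gamma2|Du|^2,\qquad
        Q(x,y):=\frac{2Z}{r^2-2\eps rZ},\qquad
        M:=\sup e^{\varphi(x)}Q(x,y).
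\]
The denominator of $Q$ is at least $(1-4\eps)r^2$. By Taylor's formula, $Q$ is bounded, and $Q(x,x+r\nu)-u_{\nu\nu}(x)\to0$ uniformly as $r\to0$, for unit vectors $\nu$. Since $\Delta u>0$, it follows that $0<M<\infty$. Set $N:=Me^{-\varphi}$. The inequality $Q\le N$ is equivalent to
\begin{equation}\label{eq:touch}
        Z(x,y)\le\Psi(N(x),r),
\end{equation}
with the same cases of equality. Letting $r\to0$ in $Q\le N$, and using $\Delta u>0$ again, we see that the eigenvalues of $D^2u$ satisfy
\begin{equation}\label{eq:eigen}
        -(n-1)N\le\lambda_i\le N\qquad\text{in }\Omega.
\end{equation}
It therefore suffices to prove that $M\le C$.

Take a maximizing sequence for $M$ that converges to a pair $(x,y)$. Then $x\in\Omega$, because $Q$ is bounded and $e^\varphi$ tends to zero at $\partial\Omega$. If $y=x$, then $u_{\nu\nu}(x)=N(x)$ for some unit vector $\nu$. Adding the inequalities \eqref{eq:touch} for the pairs $(x,x\pm t\nu)$ would give
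\[
        Nt^2+O(t^4)\le2\Psi(N,t)=Nt^2-\eps N^2t^3+O(t^4),
\]
which fails for small $t>0$. So $y\ne x$, and equality holds in \eqref{eq:touch} at $(x,y)$.

From now on we work at this pair. Since $\frac12\theta Nr^2=Z\le2r$, we have $1-\theta=\eps\theta Nr\le4\eps$, and hence
\begin{equation}\label{eq:theta}
        0.99\le\theta<1,\qquad Nr<5.
\end{equation}
We will show that $\rho N\le C$ at $x$, which gives $M=e^\varphi N\le C\rho^3\le C$. We may assume that $\rho N\ge80/\gamma$. Then $r<5/N<\rho/2\le\dist(x,\partial B)$, so $y\in B$ and Lemma \ref{lem:jacobi} applies. In the coordinates of that lemma,
\begin{equation}\label{eq:dphi}
        \varphi_i=\frac{4\rho_i}\rho+\gamma u_i\lambda_i,
        \qquad\text{and}\qquad
        \frac{4|D\rho|}\rho\le\frac{\gamma N}{10}.
\end{equation}

\textbf{Step 2: An upper bound for the good term.}
By \eqref{eq:concave}, $\Delta_F\rho\ge-g$. By \eqref{eq:dphi},
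\[
        \frac{4\rho_i^2}{\rho^2}=\frac14(\varphi_i-\gamma u_i\lambda_i)^2\le\frac12\varphi_i^2+\frac\gamma2\lambda_i^2 .
\]
Together with \eqref{eq:linearized}, these give
\begin{equation}\label{eq:LN}
\begin{aligned}
        \frac{\Delta_FN}N
        &=\sum_iF_{ii}\Bigl(\varphi_i^2+\frac{4\rho_i^2}{\rho^2}-\gamma\lambda_i^2\Bigr)-\frac{4\Delta_F\rho}\rho-\gamma Du\cdot Dg\\
        &\le\sum_iF_{ii}\Bigl(\frac32\varphi_i^2-\frac\gamma2\lambda_i^2\Bigr)+\frac C\rho .
\end{aligned}
\end{equation}
We claim that, for each $i$,
\begin{equation}\label{eq:claim}
        \frac12\theta^2r^2N\Bigl(\frac32\varphi_i^2-\frac\gamma2\lambda_i^2\Bigr)\le3.4\,(N-\lambda_i)\nu_i^2 .
\end{equation}
If $|\lambda_i|\ge N/10$, then $|\varphi_i|\le2\gamma|\lambda_i|$ by \eqref{eq:dphi}. Since $\gamma<1/12$, the left side is negative, while the right side is nonnegative by \eqref{eq:eigen}. If $|\lambda_i|<N/10$, then $0<\mu-\lambda_i\le N-\lambda_i\le1.1N$. By \eqref{eq:first} and $N_i=-N\varphi_i$, the left side is then at most
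\[
        \frac{3\theta^2r^2N_i^2}{4N}=\frac{3(\mu-\lambda_i)^2\nu_i^2}{\theta^2N}\le\frac{3.3}{\theta^2}(N-\lambda_i)\nu_i^2 .
\]
As $3.3/0.99^2<3.4$, the claim follows.

The coefficient $4(2\theta-1)$ in \eqref{eq:jacobi} exceeds $3.9$. Combining \eqref{eq:jacobi}, \eqref{eq:LN} and \eqref{eq:claim}, and using $Nr<5$, we obtain
\begin{equation}\label{eq:upper}
        \sum_iF_{ii}(N-\lambda_i)\nu_i^2\le Cr+\frac{CNr^2}\rho\le\frac{Cr}\rho .
\end{equation}

\textbf{Step 3: A lower bound for the good term.}
By \eqref{eq:eigen} and \eqref{eq:dphi}, $|D\varphi|\le n\gamma N=\eps N$, so $|DN|\le\eps N^2$. Also $N-\mu\ge(1-\theta)N=\eps\theta N^2r$. Multiplying \eqref{eq:first} by $\nu_i$ and summing gives
\[
        \sum_i(N-\lambda_i)\nu_i^2=N-\mu+\tfrac12\theta^2r\,DN\cdot\nu\ge\tfrac12\eps\theta N^2r .
\]
Every term on the left is nonnegative, and $F_{ii}\ge g_0/(knN)$ by \eqref{eq:lower} and \eqref{eq:eigen}. Therefore
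\[
        \sum_iF_{ii}(N-\lambda_i)\nu_i^2\ge\frac{\eps\theta g_0}{2kn}\,Nr .
\]
Comparing with \eqref{eq:upper} and canceling $r>0$, we find $\rho N\le C$.
\end{proof}

\section{Interior \texorpdfstring{$C^2$}{C2} regularity}\label{sec:regularity}

Let $u$ and $f$ be as in Theorem \ref{thm:main}, and put $g=f^{1/k}$. Fix a point of the domain and translate it to the origin. Subtracting a supporting affine function, we may assume that $u\ge0=u(0)$. Choose $R>0$ so that $\ol B_{2R}$ lies in the domain. We must show that $u$ is $C^2$ near $0$.

We quote three classical results.
\begin{enumerate}
\item[(i)] \emph{Solvability} \cite[Theorem 3]{CNS}. If $h>0$ and $\psi$ are smooth on a closed ball $\ol B$, there is an admissible $v\in C^\infty(\ol B)$ with $F(D^2v)=h$ in $B$ and $v=\psi$ on $\partial B$.
\item[(ii)] \emph{Interior gradient estimate} \cite[Theorem 3.2]{CW}. If $v$ is a smooth admissible solution of $F(D^2v)=h$ in $B_{2R}$, then $\|Dv\|_{L^\infty(B_R)}$ is bounded in terms of $n$, $k$, $R$, $\|v\|_{L^\infty(B_{2R})}$ and $\|h\|_{C^{0,1}(B_{2R})}$.
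\item[(iii)] \emph{The Evans--Krylov--Caffarelli estimate} \cite[Theorems 6.6 and 8.1]{CC}. Let $G$ be concave and uniformly elliptic on the space of symmetric matrices, with $G(0)=0$. There are $\alpha\in(0,1)$ and $C$, depending only on $n$, $s$ and the ellipticity constants, such that smooth solutions of $G(D^2v)=h$ in $B_s$ satisfy
\[
        \|v\|_{C^{2,\alpha}(B_{s/2})}\le C\bigl(\|v\|_{L^\infty(B_s)}+\|h\|_{C^{0,1}(B_s)}\bigr).
\]
\end{enumerate}

\subsection{Smooth approximation}

Let $g_\ell$ and $u_\ell$ be mollifications of $g$ and $u$ that converge uniformly on $\ol B_{2R}$. The $g_\ell$ are uniformly Lipschitz, and $g_\ell\ge g_0:=f_0^{1/k}$. By (i), there are admissible $v_\ell\in C^\infty(\ol B_{2R})$ with
\[
        F(D^2v_\ell)=g_\ell\quad\text{in }B_{2R},\qquad v_\ell=u_\ell\quad\text{on }\partial B_{2R}.
\]

\begin{lemma}\label{lem:convergence}
The functions $v_\ell$ converge to $u$ uniformly on $\ol B_{2R}$.
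\end{lemma}

\begin{proof}
Choose $\tau_\ell\to0^+$ with $(1-\tau_\ell)g_\ell<g<(1+\tau_\ell)g_\ell$ on $\ol B_{2R}$. For large $\ell$, the functions $(1\pm\tau_\ell)v_\ell$ are admissible and have right-hand sides $(1\pm\tau_\ell)g_\ell$. Since $u$ is a viscosity solution, $u-(1-\tau_\ell)v_\ell$ has no interior maximum and $u-(1+\tau_\ell)v_\ell$ has no interior minimum. With supremum norms over $\ol B_{2R}$, it follows that
\[
        \|u-v_\ell\|\le\|u-u_\ell\|+2\tau_\ell\|v_\ell\|\le\|u-u_\ell\|+2\tau_\ell\|u\|+2\tau_\ell\|u-v_\ell\|.
\]
Absorb the last term and let $\ell\to\infty$.
\end{proof}

\subsection{An admissible barrier}

The next lemma is Mooney's construction \cite{Mooney}, adapted to $k=3$ in \cite{CLZ}. It is the only place where convexity and \eqref{eq:C} enter.

\begin{lemma}\label{lem:barrier}
There is an admissible quadratic polynomial $w$ with $w(0)>u(0)$ and $w<u$ on $\partial B_R$.
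\end{lemma}

\begin{proof}
The set $\{u=0\}$ is convex, contains $0$, and has dimension at most $n-k$. After a rotation it lies in $\{x'=0\}$, where $x'=(x_1,\dots,x_k)$. The Hessian of $|x'|^2$ belongs to the open cone $\Gamma_k$, so
\[
        W:=\Lambda|x'|^2-|x|^2+R^2/2
\]
is admissible for large $\Lambda$. On the compact set $\partial B_R\cap\{W\ge0\}$ we have $x'\ne0$, and hence $u>0$. On the rest of $\partial B_R$ we have $W<0\le u$. So $w=\delta W$ has the required properties for small $\delta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:convergence} and \ref{lem:barrier}, there are $s\in(0,R)$ and $\kappa>0$ such that, for all large $\ell$,
\[
        w<v_\ell\quad\text{on }\partial B_R,\qquad w-v_\ell\ge\kappa\quad\text{in }B_s .
\]
By (ii), the gradients $Dv_\ell$ are uniformly bounded in $B_R$. Proposition \ref{prop:pogorelov}, applied with $B=B_R$, gives $|D^2v_\ell|\le C_1$ in $B_s$, where $C_1$ is independent of $\ell$.

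On $B_s$, the Hessians $D^2v_\ell$ therefore lie in
\[
        \mathcal K:=\{A\in\Gamma_k:\ |A|\le C_1,\ F(A)\ge g_0\},
\]
which is a compact subset of $\Gamma_k$. The operator
\[
        G(X):=\min_{A\in\mathcal K}\sum_{i,j}F_{ij}(A)X_{ij}
\]
is concave and uniformly elliptic, and it agrees with $F$ on $\mathcal K$ by \eqref{eq:concave}. Thus $G(D^2v_\ell)=g_\ell$ in $B_s$, and by (iii) the sequence $v_\ell$ is bounded in $C^{2,\alpha}(B_{s/2})$. Its uniform limit $u$ belongs to $C^{2,\alpha}(B_{s/2})$. Since the point placed at the origin was arbitrary, $u\in C^2(B_2)$. \qed

\end{document}
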